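\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fs}{\mathfrak{s}}

\title{Quasi-isometric amenable groups that are not commable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Commable groups are quasi-isometric, and even measure-scaling quasi-isometric. Genevois and Tessera left open whether two amenable groups can be quasi-isometric without being commable. We construct infinite families of amenable groups that are pairwise bi-Lipschitz equivalent and pairwise non-commable. The groups can be chosen finitely presented, or torsion-free and solvable, or of intermediate growth. The proof requires no description of quasi-isometries. It rests on a new commability invariant, which records the rational forms of the distorted nilpotent subgroups occurring with arbitrarily large multiplicity.
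\end{abstract}

\tableofcontents

\section{Introduction}

The most common reason for two groups to be quasi-isometric is that they act geometrically on the same space. Iterating this leads to the notion of commability, due to Cornulier \cite{Commability}. A morphism of locally compact groups is \emph{copci} if it is continuous and proper and has cocompact image. Two groups are \emph{commable} if they are joined by a finite chain of copci morphisms, each pointing in either direction. For instance, commensurable groups are commable, and so are two uniform lattices in the same locally compact group, or two groups sharing a Cayley graph.

Genevois and Tessera \cite{GT} introduced a relation lying between commability and quasi-isometry. A quasi-isometry is \emph{measure-scaling} if it multiplies volumes by a constant factor, up to a boundary term. They proved the first of the two implications
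\[
\text{commable}\ \Longrightarrow\ \text{measure-scaling quasi-isometric}\ \Longrightarrow\ \text{quasi-isometric}
\]
\cite[Corollary~5.6]{GT}. They asked whether the second one can be reversed for amenable groups \cite[Question~7.1]{GT}, and pointed out that even the following more basic problem was unsolved.

\begin{question}[{\cite[Section~7]{GT}}]\label{q:main}
Are two quasi-isometric amenable groups necessarily commable?
\end{question}

We show that the answer is negative, even under strong finiteness or growth assumptions.

\begin{thm}\label{thm:main}
There exists an infinite family of finitely generated amenable groups that are pairwise bi-Lipschitz equivalent and pairwise non-commable. Any one of the following can be required of all the groups in the family:
\begin{itemize}
\item[(i)] they are elementary amenable and finitely presented, or even of type $F_n$ for a prescribed $n\geq 2$;
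\item[(ii)] they are torsion-free and nilpotent-by-cyclic;
\item[(iii)] they have intermediate growth.
\end{itemize}
\end{thm}

A bi-Lipschitz equivalence is measure-scaling with factor $1$. So Theorem~\ref{thm:main} shows that the first implication above is strict for amenable groups. It does not decide whether the second one is strict, and \cite[Question~7.1]{GT} is not settled here. Concerning (iii), recall that quasi-isometric nilpotent groups are conjectured to have isomorphic real Malcev completions (see \cite{Survey}), which would make them commable. Thus the phenomenon is not expected in polynomial growth, but it does occur below exponential growth.

All our examples are permutational wreath products $B\wr_X H=\big(\bigoplus_X B\big)\rtimes H$ with nilpotent lamps.

\begin{thm}\label{thm:wreath}
There exist finitely generated torsion-free nilpotent groups $B_d$, indexed by the squarefree integers $d\geq 1$, with the following property. Let $H$ be a finitely generated amenable group acting transitively on an infinite set $X$. Assume that $H$ admits a morphism to some $\Z^r$, $r\geq 0$, whose kernel is a torsion group. Then the groups $B_d\wr_X H$ are pairwise bi-Lipschitz equivalent and pairwise non-commable.
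\end{thm}

The groups $B_d$ are lattices in a single Lie group. Consequently, the wreath products would be commable if $X$ were finite. The idea is that, when $X$ is infinite, the connected groups occurring in a chain of copci morphisms have room for only finitely many lamps, so that the other lamps keep their rational structure.

To make this precise, one has to control every locally compact group in the chain, and we do not know what these groups are. Instead, we isolate a property that can be carried along the chain. Let $\fn$ be a nilpotent Lie algebra over $\Q$. Roughly speaking, a group is \emph{$\fn$-rich} if, for every $k$, it contains a distorted lattice of $\fn^k$, up to an error whose size does not depend on $k$ (see Definition~\ref{def:rich}). The main step of the article is the following.

\begin{thm}\label{thm:invariant}
Let $\fn$ be a finite-dimensional nilpotent Lie algebra over $\Q$. Among compactly generated locally compact groups that are amenable and unimodular, being $\fn$-rich is invariant under commability.
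\end{thm}

\paragraph{Motivations and historical aspects.} Outside the amenable world, quasi-isometric groups that are not commable were found by Carette and Tessera; see \cite{Survey}. Their examples are free products of non-commensurable lattices with $\Z$, in which the free product prevents the lattices from being completed into a Lie group. Our wreath products play a similar role. However, we have no tree, and no rigidity theorem for quasi-isometries, at our disposal.

For amenable groups, the classical unexpected quasi-isometries come from commability. Dyubina \cite{Dyubina} showed that virtual solvability is not a quasi-isometry invariant by means of wreath products sharing a Cayley graph. The quasi-isometric groups that Dymarz \cite{Dymarz} proved not to be bi-Lipschitz equivalent are commensurable, and so are the recent nilpotent examples of Burago \cite{Burago}. Our bi-Lipschitz equivalences combine the lamp-by-lamp construction of \cite{Dyubina} with a consequence of Whyte's theorem \cite{Whyte} noticed in \cite{GT}. On the totally disconnected side, we rely on Willis' scale function. Proposition~\ref{prop:flat} is a form of the flatness theorem of Shalom and Willis \cite{SW} for polycyclic groups, and we include a proof of the exact statement we need.

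\section{Small locally compact groups}

If $L$ is a compactly generated locally compact group, we write $|\cdot|_L$ for the word length associated to some compact generating set, and $L^\circ$ for the identity component. Two standard facts will be used; see \cite[Sections~2.C, 4.C and~4.F]{CH} and \cite{Tessera}.

\begin{fact}\label{fact:copci}
If $L\to M$ is copci and one of the two groups is compactly generated, then so is the other, and the morphism is a quasi-isometry. Among compactly generated locally compact groups, being both amenable and unimodular is invariant under quasi-isometry.
\end{fact}

The following definition describes the errors that our invariant tolerates. Recall that $E$ is \emph{almost connected} if $E/E^\circ$ is compact.

\begin{definition}
Let $c\geq 0$. A locally compact group $E$ is \emph{$c$-small} if it has an almost connected open normal subgroup $E_1$ such that $E/E_1$ is virtually polycyclic of Hirsch length at most $c$.
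\end{definition}

\begin{fact}\label{fact:small}
Let $E$ be a locally compact group.
\begin{itemize}
\item[(i)] If $E$ is $c$-small, then $E_1$ can be chosen invariant under all topological automorphisms of $E$.
\item[(ii)] If $W$ is a compact normal subgroup, then $E$ is $c$-small if and only if $E/W$ is.
\item[(iii)] If $E$ is $c$-small, then so are its open subgroups, and its discrete quotients are virtually polycyclic of Hirsch length at most $c$.
\item[(iv)] If $E'$ is a $c$-small open normal subgroup and $E/E'$ is virtually polycyclic of Hirsch length at most $c'$, then $E$ is $(c+c')$-small.
\end{itemize}
\end{fact}

\begin{proof}
An almost connected group has finite image in any discrete group. Hence the preimage of the largest finite normal subgroup of $E/E_1$ is the largest almost connected open normal subgroup of $E$. This proves (i), and (iv) follows by applying (i) to $E'$. For (ii) and (iii), notice that almost connectedness passes to open subgroups, to quotients, and to extensions by compact normal subgroups.
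\end{proof}

\begin{prop}\label{prop:Lie}
Let $P$ be an almost connected locally compact group such that $P^\circ$ is an amenable Lie group of dimension $m$. Then every closed subgroup $Q$ of $P$ is $m$-small.
\end{prop}

\begin{proof}
The quotient of $P$ by some compact normal subgroup is a Lie group with finitely many components \cite{MZ}. By Fact~\ref{fact:small}(ii), and after passing to a finite-index subgroup, it suffices to prove the following. If $P$ is a connected amenable Lie group of dimension at most $m$, and if $Q\leq P$ is closed, then $Q/Q^\circ$ is virtually polycyclic of Hirsch length at most $m$.

Let $C$ be a Levi subgroup of $Q^\circ$. It is compact by amenability. Levi subgroups of $Q^\circ$ are conjugate in $Q^\circ$, and $\mathrm{Out}(C)$ is finite. So, if $Z$ denotes the centralizer of $C$ in $Q$, then $Q^\circ Z$ has finite index in $Q$. Thus $Z/Z^\circ$ surjects onto a finite-index subgroup of $Q/Q^\circ$. Moreover $Z$ is closed, and $Z^\circ$ is solvable because it centralizes a Levi subgroup of $Q^\circ$.

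Let $R$ be the solvable radical of $P$, so that $P/R$ is compact. By a theorem of Auslander \cite[Theorem~8.24]{Rag}, the closure of the image of $Z$ in $P/R$ has a solvable identity component. Hence a finite-index subgroup of $Z$ is a closed subgroup of a connected solvable Lie group of dimension at most $m$. By a theorem of Mostow (see \cite[Chapter~III]{Rag}), the component group of such a subgroup is polycyclic of Hirsch length at most $m$.
\end{proof}

\section{Fixing a compact open subgroup}

In this section, $D$ is a compactly generated totally disconnected locally compact group. Let $\mathcal{B}$ be the set of its compact open subgroups, endowed with the metric
\[
d(V,V')=\log\big([V:V\cap V']\cdot[V':V\cap V']\big).
\]
The group $D$ acts isometrically on $\mathcal{B}$ by conjugation. For a fixed $V\in\mathcal{B}$, the function $g\mapsto d(V,gVg^{-1})$ is subadditive and bounded on compact sets. So it is at most a constant multiple of $|g|_D$. Set
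\[
\sigma(g)=\lim_{n\to\infty}\frac1n\, d(V,g^nVg^{-n}).
\]
This number does not depend on $V$, it is invariant under conjugation, and it satisfies
\begin{equation}\label{eq:sigma}
\sigma(g)\leq d(V,gVg^{-1})\leq C\,|g|_D
\end{equation}
for some constant $C$. We need two known results.

\begin{fact}\label{fact:Willis}
\leavevmode
\begin{itemize}
\item[(i)] For every $g\in D$, the number $\sigma(g)$ is the logarithm of a positive integer. It vanishes if and only if $g$ fixes a point of $\mathcal{B}$.
\item[(ii)] A subgroup of $D$ with a bounded orbit in $\mathcal{B}$ fixes a point of $\mathcal{B}$.
\end{itemize}
\end{fact}

Indeed, M\"oller's formula \cite{Moller} gives $\sigma(g)=\log\big(s(g)s(g^{-1})\big)$, where $s$ is the integer-valued scale function of Willis. Moreover $s(g)=s(g^{-1})=1$ exactly when $g$ normalizes a compact open subgroup \cite{Willis1,Willis2}. Item (ii) is the theorem of Schlichting \cite{Sch} and Bergman--Lenstra \cite{BL}. It provides an invariant subgroup commensurable with the members of the orbit, and the closure of this subgroup belongs to $\mathcal{B}$.

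Our goal is to show that a polycyclic group fixes a point of $\mathcal{B}$, up to a morphism to $\Z^r$ which is controlled by $|\cdot|_D$. We start with a classical observation on nilpotent groups.

\begin{lemma}\label{lem:seminorm}
Let $\Gamma$ be a finitely generated nilpotent group, and let $\ell:\Gamma\to[0,\infty)$ be symmetric and subadditive, with $\ell(1)=0$. Then $\tau(\gamma)=\lim \ell(\gamma^n)/n$ is induced by a seminorm on $\Gamma^{\mathrm{ab}}\otimes\R$.
\end{lemma}

\begin{proof}
Clearly $\tau(\gamma^n)=|n|\,\tau(\gamma)$ and $\tau\leq\ell$, and $\ell$ is at most a constant multiple of the word length.

Let $\gamma,\gamma'$ have the same image in $\Gamma^{\mathrm{ab}}$. We claim that $|\gamma^{-n}\gamma'^n|_\Gamma=o(n)$. We may factor out the finite torsion subgroup and work in the Malcev completion. There, $\log\gamma=U$ and $\log\gamma'=U+Y$, with $Y$ in the derived algebra. By the Baker--Campbell--Hausdorff formula, $\log(\gamma^{-n}\gamma'^n)$ is a fixed linear combination of brackets in $nU$ and $nY$, each involving $Y$. A bracket with $j$ entries is $n^j$ times an element of the $(j+1)$-st term of the lower central series. By Guivarc'h's description of the word metric \cite{Guivarch}, we get $|\gamma^{-n}\gamma'^n|_\Gamma=O(n^{1-1/s})$, where $s$ is the nilpotency class. This proves the claim.

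Therefore $\tau$ factors through $\Gamma^{\mathrm{ab}}$. For $\gamma,\delta\in\Gamma$ and $n\geq1$, we obtain
\[
n\,\tau(\gamma\delta)=\tau(\gamma^n\delta^n)\leq \ell(\gamma^n)+\ell(\delta^n).
\]
Dividing by $n$ shows that $\tau$ is subadditive. A homogeneous subadditive function on a finitely generated abelian group extends to a seminorm on its real span.
\end{proof}

\begin{lemma}\label{lem:nilflat}
Let $K\lhd S$ be subgroups of $D$, not necessarily closed. Assume that $K$ fixes a point of $\mathcal{B}$ and that $S/K$ is finitely generated nilpotent. Then $S^u=\{s\in S\mid\sigma(s)=0\}$ is a normal subgroup of $S$ which contains $K$ and fixes a point of $\mathcal{B}$. Moreover, $S/S^u$ is free abelian of finite rank, and $\sigma|_S$ is induced by a norm on $(S/S^u)\otimes\R$.
\end{lemma}

\begin{proof}
Let $V\in\mathcal{B}$ be fixed by $K$. The function $\ell(s)=d(V,sVs^{-1})$ descends to $S/K$, so Lemma~\ref{lem:seminorm} applies to it. It follows that $S^u$ is a normal subgroup containing $K$, that $S/S^u\cong\Z^r$ for some $r$, and that $\sigma$ is induced by a seminorm on $\R^r$. By Fact~\ref{fact:Willis}(i), this seminorm is at least $\log 2$ on $\Z^r\setminus\{0\}$. Every line through the origin passes arbitrarily close to non-zero integer points, so the seminorm cannot vanish on a line. Hence it is a norm.

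The group $S^u/K$ is finitely generated nilpotent, so it is a product of finitely many cyclic subgroups. By Fact~\ref{fact:Willis}(i), $\ell$ is bounded on each of them. Thus $\ell$ is bounded on $S^u$, and we conclude by Fact~\ref{fact:Willis}(ii).
\end{proof}

\begin{prop}\label{prop:flat}
Let $K\lhd S$ be subgroups of $D$ such that $K$ is compact and $S/K$ is virtually polycyclic. There exist a finite-index subgroup $S_0\leq S$ containing $K$ and a morphism $\rho:S_0\to\Z^r$ such that:
\begin{itemize}
\item $\ker\rho$ contains $K$ and normalizes a compact open subgroup of $D$;
\item $\|\rho(s)\|\leq C\,|s|_D$ for some constant $C$ and all $s\in S_0$.
\end{itemize}
\end{prop}

\begin{proof}
Being compact, $K$ lies in a compact open subgroup, so it fixes a point of $\mathcal{B}$. Polycyclic groups are virtually nilpotent-by-abelian. So, after passing to a finite-index subgroup, there is a normal subgroup $N$ of $S$ containing $K$ such that $N/K$ is nilpotent and $S/N$ is abelian.

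Apply Lemma~\ref{lem:nilflat} to $K\lhd N$. As $\sigma$ is invariant under conjugation, $N^u$ is normal in $S$, and the action of $S$ on the free abelian group $N/N^u$ preserves a norm. This action therefore has finite image. Let $S_0$ be its kernel, which contains $N$. Then $N/N^u$ is central in $S_0/N^u$, with abelian quotient, so $S_0/N^u$ is finitely generated nilpotent.

Now apply Lemma~\ref{lem:nilflat} to $N^u\lhd S_0$, and let $\rho$ be the projection onto $S_0/S_0^u\cong\Z^r$. Its kernel contains $K$ and fixes a point of $\mathcal{B}$. For a suitable norm we have $\|\rho(s)\|=\sigma(s)$, so the inequality follows from \eqref{eq:sigma}.
\end{proof}

\section{A commability invariant}

Fix a finite-dimensional nilpotent Lie algebra $\fn$ over $\Q$. By a \emph{lattice of $\fn^k$} we mean a discrete finitely generated torsion-free nilpotent group whose rational Malcev Lie algebra is isomorphic to the direct sum of $k$ copies of $\fn$. A finite-index subgroup of such a lattice is again a lattice of $\fn^k$.

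\begin{definition}\label{def:rich}
Let $L$ be a compactly generated locally compact group. A \emph{$(k,c)$-model} of $\fn$ in $L$ is a closed subgroup $S\leq L$, together with a continuous surjective morphism $\pi:S\to\Lambda$ onto a lattice of $\fn^k$, such that:
\begin{itemize}
\item[(M1)] the kernel $E=\ker\pi$ is $c$-small;
\item[(M2)] for every $\lambda\in\Lambda$, there exist $s_n\in\pi^{-1}(\lambda^n)$ with $|s_n|_L=o(n)$.
\end{itemize}
The group $L$ is \emph{$\fn$-rich} if there exists $c$ such that $L$ contains a $(k,c)$-model of $\fn$ for every $k\geq1$.
\end{definition}

We emphasize that $c$ must not depend on $k$. Condition (M2) is used through the following lemma.

\begin{lemma}\label{lem:restrict}
Let $\pi:S\to\Lambda$ be a $(k,c)$-model in $L$. Let $S'\leq S$ be either
\begin{itemize}
\item[(i)] an open subgroup of finite index, or
\item[(ii)] the kernel of a continuous morphism $\rho:S\to\Z^r$ satisfying $\|\rho(s)\|\leq C\,|s|_L$ for some constant $C$ and all $s\in S$.
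\end{itemize}
Then $\pi:S'\to\pi(S')$ is a $(k,c)$-model in $L$.
\end{lemma}

\begin{proof}
In both cases $S'$ is open in $S$, so $E\cap S'$ is $c$-small by Fact~\ref{fact:small}(iii). It remains to check that $\pi(S')$ has finite index in $\Lambda$, and that (M2) holds.

In case (i), the first point is clear. The group $S'E$ is a finite union of cosets $S'e$ with $e\in E$. So, for $\lambda\in\pi(S')$, the elements $s_n$ given by (M2) can be brought into $S'$ by multiplying them by elements of a fixed finite subset of $E$.

Consider case (ii). Let $s\in S$, and let $s_n$ be given by (M2) for $\lambda=\pi(s)$. Then
\[
n\rho(s)-\rho(s_n)\in\rho(E)\quad\text{and}\quad\|\rho(s_n)\|=o(n).
\]
Dividing by $n$, we see that $\rho(s)$ belongs to the real span of $\rho(E)$. Hence $\rho(E)$ has finite index in $\rho(S)$. In other words $S'E$ has finite index in $S$, and so $\pi(S')$ has finite index in $\Lambda$.

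Suppose now that $s\in S'$. Then $\rho(s_n)$ is an element of $\rho(E)$ of norm $o(n)$. Fix finitely many elements of $E$ mapping to a basis of $\rho(E)$. There is a word $e_n$ of length $o(n)$ in these elements such that $\rho(e_n)=\rho(s_n)$. The elements $s_ne_n^{-1}$ belong to $S'$, lie over $\lambda^n$, and have length $o(n)$.
\end{proof}

Models are easy to push forward. The difficulty is to pull them back to a cocompact subgroup, which may intersect $S$ trivially.

\begin{lemma}\label{lem:up}
Let $\phi:L\to M$ be a copci morphism between compactly generated groups. If $L$ has a $(k,c)$-model, then so does $M$. The converse holds if $\phi$ is surjective.
\end{lemma}

\begin{proof}
Let $\pi:S\to\Lambda$ be a model in $L$. As $\phi$ is proper, $\phi(S)$ is closed and is isomorphic to the quotient of $S$ by the compact subgroup $S\cap\ker\phi$. This subgroup lies in $E$, because $\Lambda$ is discrete and torsion-free. So $\pi$ factors through $\phi(S)$. If $\phi$ is surjective and $\pi:S\to\Lambda$ is a model in $M$, consider $\pi\circ\phi:\phi^{-1}(S)\to\Lambda$. In both situations, (M1) follows from Fact~\ref{fact:small}(ii) and (M2) from Fact~\ref{fact:copci}.
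\end{proof}

\begin{prop}\label{prop:down}
Let $M$ be a compactly generated locally compact group such that $M^\circ$ is an amenable Lie group of dimension $m$. Let $L\leq M$ be closed and cocompact. If $M$ has a $(k+m,c)$-model, then $L$ has a $(k,c+m)$-model.
\end{prop}

\begin{proof}
Let $\pi:S\to\Lambda$ be a $(k+m,c)$-model in $M$, with kernel $E$. We shall thicken $S$ into an open subgroup of $M$, and then intersect this subgroup with $L$.

\medskip\noindent
\emph{Step 1: we may assume that $S$ normalizes a compact open subgroup of $D=M/M^\circ$.} Denote images in $D$ by a bar. Choose $E_1\leq E$ as in Fact~\ref{fact:small}(i). Then $E_1$ is open and normal in $S$, and $S/E_1$ is virtually polycyclic. Since $E_1$ is almost connected, $\bar E_1$ is compact.

Apply Proposition~\ref{prop:flat} to $\bar E_1\lhd\bar S$, and pull the result back to $S$. We get a finite-index subgroup $S_0\leq S$ containing $E_1$, and a morphism $\rho:S_0\to\Z^r$ which is trivial on $E_1$. In particular $S_0$ is open in $S$ and $\rho$ is continuous. Moreover $\|\rho(s)\|\leq C\,|s|_M$, and the image of $\ker\rho$ in $D$ normalizes some compact open subgroup $V$. By the two cases of Lemma~\ref{lem:restrict}, we can replace $S$ with $\ker\rho$. We keep the notation $S$, $E$, $\Lambda$ for this new model. The subgroup $E_1$ is still open and normal in $S$, and $E/E_1$ is still virtually polycyclic of Hirsch length at most $c$.

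\medskip\noindent
\emph{Step 2: an open subgroup of $M$ surjects onto a lattice of $\fn^k$.} Let $P$ be the preimage in $M$ of the compact open subgroup $\bar E_1V$ of $D$. Then $P$ is open and almost connected, it satisfies $P^\circ=M^\circ$, and it is normalized by $S$. So
\[
P\ \leq\ EP\ \leq\ SP
\]
are open subgroups of $M$, and the first two are normal in the third. The group $EP/P$ is a quotient of $E/E_1$. Furthermore
\[
SP/EP\cong\Lambda/\Lambda_1,\quad\text{where }\Lambda_1=\pi(S\cap P).
\]
By Proposition~\ref{prop:Lie}, the group $S\cap P$ is $m$-small. So $\Lambda_1$ has Hirsch length at most $m$, and its Malcev Lie algebra is a subspace of $\fn^{k+m}$ of dimension at most $m$. We can therefore choose $m$ of the $k+m$ factors so that the projection onto their sum is injective on this subspace.

Let $\Lambda'$ be the intersection of $\Lambda$ with the subgroup corresponding to the other $k$ factors. It is a lattice of $\fn^k$, and $\Lambda'\cap\Lambda_1=\{1\}$. Set $O=\pi^{-1}(\Lambda')\,P$. This is an open subgroup of $M$, and the restriction of $\pi$ to $\pi^{-1}(\Lambda')$ extends to a continuous surjective morphism
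\[
\pi':O\to\Lambda'\quad\text{with kernel } EP.
\]

\medskip\noindent
\emph{Step 3: the group $S'=L\cap O$ is a $(k,c+m)$-model in $L$.} The orbits of $O$ in the compact space $M/L$ are open, hence also closed, hence compact. It follows that $O=S'\Omega$ for some compact subset $\Omega\subset O$. Since $\pi'(\Omega)$ is finite, $\pi'(S')$ has finite index in $\Lambda'$. So it is a lattice of $\fn^k$.

The kernel of $\pi'$ on $S'$ is $L\cap EP$. Its open normal subgroup $L\cap P$ is $m$-small by Proposition~\ref{prop:Lie}, and the quotient embeds into $EP/P$. By Fact~\ref{fact:small}(iv), the kernel is $(c+m)$-small. This proves (M1).

Finally, let $\lambda\in\pi'(S')$. Choose $s_n\in\pi^{-1}(\lambda^n)\subset O$ with $|s_n|_M=o(n)$, and write $s_n=l_n\omega_n$ with $l_n\in S'$ and $\omega_n\in\Omega$. The elements $\pi'(\omega_n)$ lie in the finite set $\pi'(\Omega)\cap\pi'(S')$. So $\pi'(\omega_n)=\pi'(a_n)$, where $a_n$ ranges over a fixed finite subset of $S'$. Then $l_na_n\in S'$ lies over $\lambda^n$ and stays at bounded distance from $s_n$. As the inclusion $L\to M$ is a quasi-isometry, we get $|l_na_n|_L=o(n)$. This proves (M2).
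\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:invariant}]
By Fact~\ref{fact:copci}, all the groups in a chain of copci morphisms starting from one of our groups are compactly generated and amenable. So it suffices to consider a single copci morphism $L\to M$ between such groups. If $L$ is $\fn$-rich, then so is $M$ by Lemma~\ref{lem:up}.

Conversely, assume that $M$ is $\fn$-rich. The group $M^\circ$ has a largest compact normal subgroup $W$, which is normal in $M$, and $M^\circ/W$ is a Lie group \cite{MZ}. This Lie group is amenable, and it is the identity component of $M/W$. By Lemma~\ref{lem:up}, $M/W$ is $\fn$-rich. The image of $L$ in $M/W$ is closed and cocompact, so it is $\fn$-rich by Proposition~\ref{prop:down}. Here we use that the integer $m$ does not depend on $k$. By the converse part of Lemma~\ref{lem:up}, the group $L$ is $\fn$-rich.
\end{proof}

\section{Examples}

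\paragraph{The lamp groups.} Let $d\geq1$ be squarefree, and let $q_d$ be the symmetric bilinear form on $\Q^2$ with matrix $\mathrm{diag}(1,d)$. Define $\fn_d$ as the rational Lie algebra with basis $x,y_1,y_2,u_1,u_2,z$ whose only non-zero brackets between basis vectors are, up to antisymmetry,
\[
[x,y_1]=u_1,\qquad [x,y_2]=u_2,\qquad [u_1,y_1]=z,\qquad [u_2,y_2]=d\,z .
\]
The Jacobi identity is immediate. The algebra $\fn_d$ is graded, with $x,y_1,y_2$ in degree $1$, with $u_1,u_2$ in degree $2$, and with $z$ in degree $3$. Identify the degree-one part with $\Q\oplus\Q^2$. For $a=(\alpha,v)$, $a'=(\alpha',v')$ and $a''=(\alpha'',v'')$ in this part, we have $[[a,a'],a'']=T_d(a,a',a'')\,z$, where
\begin{equation}\label{eq:T}
T_d(a,a',a'')=\alpha\,q_d(v',v'')-\alpha'\,q_d(v,v'').
\end{equation}

In order to make $\fn_d$ distorted, we embed it into the derived algebra of a larger algebra. Set
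\[
\fb_d=\Big(\fn_d\otimes t\Q[t]/(t^7)\Big)\rtimes\Q\,\partial,\qquad\text{where }\partial=t^2\frac{\mathrm d}{\mathrm dt}.
\]
Giving degree $1$ to both $t$ and $\partial$ defines a positive grading on $\fb_d$, so $\fb_d$ is nilpotent. Since $\partial t^j=jt^{j+1}$, its derived algebra is
\[
\fd_d=\fn_d\otimes t^2\Q[t]/(t^7),
\]
which has dimension $30$. Let $B_d$ be any lattice of $\fb_d$.

\begin{lemma}\label{lem:forms}
The algebra $\fn_d$ embeds into $\fd_d$. If $d\neq d'$, then every morphism $\fn_d\to\fd_{d'}$ vanishes on $z$.
\end{lemma}

\begin{proof}
An embedding is obtained by sending each homogeneous element $a$ of degree $j$ to $a\otimes t^{2j}$.

Let $\psi:\fn_d\to\fd_{d'}$ be a morphism with $\psi(z)\neq0$. For $a$ of degree one, let $\varphi(a)$ be the degree-one component of the coefficient of $t^2$ in $\psi(a)$. As $t^7=0$ and $\fn_{d'}$ has class $3$, we have
\[
[[\psi a,\psi a'],\psi a'']=T_{d'}(\varphi a,\varphi a',\varphi a'')\;z\otimes t^6 .
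\]
Therefore $\psi(z)=\mu\,z\otimes t^6$ for some $\mu\in\Q\setminus\{0\}$, and
\[
T_{d'}(\varphi a,\varphi a',\varphi a'')=\mu\,T_d(a,a',a'').
\]
By \eqref{eq:T}, the form $T_d(a,\cdot,\cdot)$ vanishes only for $a=0$. So $\varphi$ is injective, hence bijective. Next, $T_d(\cdot,\cdot,a'')$ vanishes exactly when $a''\in\Q x$, and the same holds for $T_{d'}$. So $\varphi(x)=\nu x$ for some $\nu\neq0$, and $\varphi$ induces an automorphism $\bar\varphi$ of the quotient $\Q^2$. Taking $a=x$ gives
\[
\nu\,q_{d'}(\bar\varphi v,\bar\varphi v')=\mu\,q_d(v,v')\quad\text{for all }v,v'\in\Q^2 .
\]
Comparing determinants, we obtain $\nu^2\det(\bar\varphi)^2\,d'=\mu^2d$. Both $d$ and $d'$ are squarefree, so $d=d'$.
\end{proof}

The next lemma allows us to discard the bounded error in the definition of a model.

\begin{lemma}\label{lem:codim}
If $k\geq4^j$, then every subalgebra $\mathfrak a$ of codimension at most $j$ in $\fn_d^k$ contains a subalgebra isomorphic to $\fn_d$.
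\end{lemma}

\begin{proof}
We may assume that $k=4^j$, and we argue by induction on $j$. There is nothing to prove if $\mathfrak a=\fn_d^k$. Otherwise, by nilpotency, $\mathfrak a$ lies in the kernel of a non-zero linear form $\chi$ which vanishes on all brackets.

For $\theta\in\Q$, let $\delta_\theta$ be the endomorphism of $\fn_d$ that multiplies the part of degree $i$ by $\theta^i$. Group the $k$ factors into blocks of four, and let $\chi_1,\ldots,\chi_4$ be the restrictions of $\chi$ to the factors of one block. These are linear forms on the abelianization of $\fn_d$, which has dimension $3$. So $\sum\theta_i\chi_i=0$ for some rationals $\theta_1,\ldots,\theta_4$, not all zero. The map $a\mapsto(\delta_{\theta_1}a,\ldots,\delta_{\theta_4}a)$ then embeds $\fn_d$ into the intersection of the block with $\ker\chi$.

Doing this in every block yields a subalgebra $\mathfrak m\cong\fn_d^{k/4}$ of $\ker\chi$. Since $\mathfrak a\cap\mathfrak m$ has codimension at most $j-1$ in $\mathfrak m$, the induction hypothesis applies.
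\end{proof}

\paragraph{The wreath products.} Let $H$ and $X$ be as in Theorem~\ref{thm:wreath}, and set $G_d=B_d\wr_XH$. This group is amenable. Fix $x_0\in X$. Then $G_d$ is generated by finite generating sets of $H$ and of the copy of $B_d$ at $x_0$. Write elements as pairs $(f,h)$, where $f:X\to B_d$ is finitely supported. Right multiplication by a generator of $H$ leaves $f$ unchanged. Right multiplication by a generator $b$ of $B_d$ leaves $h$ unchanged and replaces the single value $f(hx_0)$ with $f(hx_0)b$.

\begin{prop}\label{prop:bilip}
The groups $G_d$ are pairwise bi-Lipschitz equivalent.
\end{prop}

\begin{proof}
Rescaling $y_2$ and $u_2$ by $\sqrt d$ shows that the real Lie algebras $\fn_d\otimes\R$ are all isomorphic. Hence so are the algebras $\fb_d\otimes\R$, and all the $B_d$ embed as uniform lattices in one simply connected nilpotent Lie group. The positive grading gives automorphisms of this Lie group that multiply the Haar measure by any prescribed positive number. So we can arrange for all the embeddings to have covolume $1$.

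Two uniform lattices of equal covolume in a compactly generated locally compact group are bi-Lipschitz equivalent \cite[Proposition~1.5]{GT}. So there is a bi-Lipschitz bijection $\beta:B_d\to B_{d'}$, and after a translation we have $\beta(1)=1$. By the above description of the generators, the bijection $(f,h)\mapsto(\beta\circ f,h)$ from $G_d$ to $G_{d'}$ sends adjacent elements to elements at bounded distance. The same is true of its inverse.
\end{proof}

\begin{prop}\label{prop:rich}
The group $G_{d'}$ is $\fn_d$-rich if and only if $d=d'$.
\end{prop}

\begin{proof}
Let $C_d=B_d\cap\exp(\fd_d)$. The quotient $B_d/C_d$ is free abelian of finite rank, and every $g\in C_d$ satisfies $|g^n|_{B_d}=O(\sqrt n)$ \cite{Guivarch}. By Lemma~\ref{lem:forms}, $C_d$ contains a lattice of $\fn_d$. As $X$ is infinite, we can place a copy of this lattice at $k$ distinct points of $X$. This gives a $(k,0)$-model in $G_d$, with trivial kernel. So $G_d$ is $\fn_d$-rich.

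Conversely, assume that $G_{d'}$ has a $(k,c)$-model $\pi:S\to\Lambda$ of $\fn_d$, where $c$ is an integer and $k\geq4^{30c}$. Since $G_{d'}$ is discrete, $E$ is virtually polycyclic of Hirsch length at most $c$, and $S$ is virtually polycyclic. We shrink $S$ three times using Lemma~\ref{lem:restrict}.

First, the composition $G_{d'}\to H\to\Z^r$ is a morphism defined on the whole of $G_{d'}$, so it is Lipschitz. By Lemma~\ref{lem:restrict}(ii), we may assume that it vanishes on $S$. The image of $S$ in $H$ is then a virtually polycyclic torsion group, so it is finite.

Second, by Lemma~\ref{lem:restrict}(i), we may assume that this image is trivial. Being finitely generated, $S$ is then contained in $B_{d'}^F$ for some finite subset $F\subset X$.

Third, fix a norm on $B_{d'}/C_{d'}$, and consider the function
\[
(f,h)\mapsto\sum_{y\in X}\big\|f(y)\bmod C_{d'}\big\|
\]
on $G_{d'}$. It varies by a bounded amount under right multiplication by a generator. So the projection $S\to(B_{d'}/C_{d'})^F$ satisfies the assumption of Lemma~\ref{lem:restrict}(ii), and we may assume that $S\leq C_{d'}^F$.

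Now $S$ is torsion-free nilpotent, and its Malcev Lie algebra $\fs$ is a subalgebra of $\fd_{d'}^F$. The map $\pi$ induces a surjection $\fs\to\fn_d^k$ whose kernel $\mathfrak e$ has dimension at most $c$. Choose $J\subset F$ of cardinality at most $c$ such that the projection $\fs\to\fd_{d'}^J$ is injective on $\mathfrak e$. The kernel $\fs_0$ of this projection has codimension at most $30c$ in $\fs$, and it meets $\mathfrak e$ trivially. So $\fs_0$ is isomorphic to a subalgebra of codimension at most $30c$ in $\fn_d^k$. By Lemma~\ref{lem:codim}, it contains a copy of $\fn_d$.

We have obtained an embedding $\fn_d\to\fd_{d'}^F$. One of its coordinates does not vanish on $z$, so $d=d'$ by Lemma~\ref{lem:forms}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wreath}]
The groups $G_d$ are pairwise bi-Lipschitz equivalent by Proposition~\ref{prop:bilip}. They are discrete, hence unimodular, and they are amenable. If $d\neq d'$, then $G_d$ is $\fn_d$-rich while $G_{d'}$ is not, by Proposition~\ref{prop:rich}. By Theorem~\ref{thm:invariant}, they are not commable.
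\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We apply Theorem~\ref{thm:wreath} to three actions.

\medskip\noindent
(i) Let $H$ be the Houghton group $H_{n+1}$, that is, the group of permutations of $X=\mathbb{N}\times\{1,\ldots,n+1\}$ which are eventually translations on each ray. It is an extension of the locally finite group of finitely supported permutations by $\Z^n$. So Theorem~\ref{thm:wreath} applies, and the groups $G_d$ are elementary amenable. The group $H$ is of type $F_n$ \cite{Brown}. It has finitely many orbits on each $X^i$, and the stabilizer of any point of $X^i$ is isomorphic to $H$.

A wreath product $B\wr_XH$ is finitely presented as soon as $B$ and $H$ are, point stabilizers are finitely generated, and $H$ has finitely many orbits on $X^2$ \cite{WreathFP}. It is of type $FP_n$ as soon as $B$ and $H$ are and, for $1\leq i\leq n$, the action on $X^i$ has finitely many orbits and stabilizers of type $FP_{n-i}$ \cite{BCK}. Finitely generated nilpotent groups are of type $F_\infty$. Hence each $G_d$ is finitely presented and of type $FP_n$, that is, of type $F_n$.

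\medskip\noindent
(ii) Let $H=X=\Z$. Then $G_d=B_d\wr\Z$ is torsion-free, and it is an extension of the nilpotent group $\bigoplus_\Z B_d$ by $\Z$.

\medskip\noindent
(iii) Let $H$ be the first Grigorchuk group, and let $X$ be the orbit of the ray $1^\infty$ in the boundary of the binary tree. The group $H$ is an amenable torsion group, so Theorem~\ref{thm:wreath} applies with $r=0$. Bartholdi and Erschler \cite{BE} proved that $B\wr_XH$ has subexponential growth whenever $B$ does. The growth of $G_d$ is not polynomial, since $G_d$ contains free abelian groups of arbitrarily large rank.
\end{proof}

\section{Questions}

Our examples are bi-Lipschitz equivalent, so they have the same scaling group. They show that one cannot prove that quasi-isometric amenable groups are measure-scaling quasi-isometric by proving that they are commable. The problem itself remains.

\begin{question}[{\cite[Question~7.1]{GT}}]
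Does every quasi-isometry class of amenable groups consist of a single measure-scaling quasi-isometry class?
\end{question}

The finitely presented groups in Theorem~\ref{thm:main} are not solvable, and the solvable ones are not finitely presented. Moreover, a group of finite Hirsch length is never $\fn$-rich for $\fn\neq0$, so our invariant says nothing about polycyclic groups.

\begin{question}
Are two quasi-isometric finitely presented solvable groups necessarily commable? What about finitely generated metabelian groups?
\end{question}

Finally, our families are countable, because they are distinguished by rational forms of one real Lie algebra.

\begin{question}
Can a quasi-isometry class of finitely generated amenable groups contain uncountably many commability classes?
\end{question}

\end{document}
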